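\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\DW}{\mathrm{DW}}
\newcommand{\WZW}{\mathrm{WZW}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Twisted Drinfeld doubles with few representations]
      {Twisted Drinfeld doubles with few representations\\
       via skew power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite groups $G$ and three-cocycles $\omega$ for which
$\log|G|$ grows like $(\log r)^2$, where $r$ is the number of
irreducible representations of the twisted Drinfeld double
$D^\omega(G)$.  Dijkgraaf--Witten theories therefore attain the growth
of dimension against rank which is conjectured to be the fastest
possible for unitary modular categories.  The leading constant
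obtained is larger than that of the Wess--Zumino--Witten models, so
those models are not asymptotically extremal.

The groups are congruence quotients of unit groups of skew power
series rings.  The cocycle is built so that a commuting pair
contributes to the rank precisely when it is conjugate to a pair whose
homogeneous components all commute.
\end{abstract}
\maketitle

\section*{Introduction}

How large can a modular category be if it has only a few simple
objects?  Bruillard, Ng, Rowell and Wang \cite{BNRW} proved that there
are finitely many modular categories of each rank, so the global
dimension is bounded by some function of the rank.  The growth of that
function is not known.  This paper gives a new lower bound for it.

The examples come from finite gauge theory.  To a finite group $G$ and
a cocycle $\omega\in Z^3(G,U(1))$, Dijkgraaf, Pasquier and Roche
\cite{DPR} attached the twisted Drinfeld double $D^\omega(G)$.  Its
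representations form a unitary modular category of global dimension
$|G|^2$, whose rank I will write as $r(G,\omega)$.  The dimension does
not depend on $\omega$ but the rank does, and the aim is to make the
rank very small.

\subsection*{Dimension against rank}

\subsubsection*{Earlier work}
Following Shen \cite{Shen}, let $F(R)$ be the largest value of the
natural logarithm of the global dimension of a unitary modular category
of rank at most $R$.  Let $F_\DW(R)$ and $F_\WZW(R)$ be the same maximum
taken over twisted Drinfeld doubles and over Wess--Zumino--Witten
categories respectively, so that
\[
  F_\DW(R)=\max\{2\log|G| : r(G,\omega)\le R\}.
\]
The second family is understood: by earlier work recalled in
\cite[Section~1]{Shen},
\begin{equation}\label{Eq:WZW}
  F_\WZW(R)\sim\frac{7\zeta(3)}{4\pi^2}(\log_2R)^2,
  \qquad \frac{7\zeta(3)}{4\pi^2}=0.213\ldots,
\end{equation}
and Shen's \emph{quadratic-logarithmic envelope conjecture} predicts
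that the scale $(\log R)^2$ is never exceeded.

The growth of $F_\DW$ is the subject of \cite{Shen}.  It is shown there
that twisted doubles of elementary abelian $p$--groups give
$2\log R+O_p(1)$, and that untwisted doubles of groups of bounded
derived length give $O(\log R)$.  The fastest growth found there comes
from the symmetric and alternating groups, and the resulting bounds are
\[
  c\,(\log R)^{3/2}\log\log R\;\le\;F_\DW(R)\;\le\;
  C_\varepsilon\, R(\log R)^{3+\varepsilon}.
\]
These results leave open whether finite gauge theory reaches the scale
$(\log R)^2$ at all, and whether any family of unitary modular
categories does better than \eqref{Eq:WZW}.

\subsubsection*{The results}
The answer to both questions is yes.  Theorem~\ref{Thm:Envelope} says
that
\[
  F(R)\ge F_\DW(R)\ge\Bigl(\frac{9\log2}{16}-o(1)\Bigr)(\log_2R)^2,
  \qquad \frac{9\log 2}{16}=0.389\ldots .
\]
The groups used are solvable.  The quadratic scale is in fact reached
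by $p$--groups for each fixed prime $p$: Theorem~\ref{Thm:PGroups}
gives, for every odd $f\ge3$ prime to $p$, a twisted double of dimension
$p^{f(f-1)}$ and rank at most $fp^{2f-1}$.

I do not prove the conjectured upper bound, which remains open.  The
results show that if it holds then $(\log R)^2$ is the exact order of
$F_\DW(R)$.

\subsubsection*{The idea}
The rank of an untwisted double is the number of conjugacy classes of
commuting pairs.  The unit group of a local division algebra has very
few of these, since two commuting elements lie in a common subfield.
When we truncate at level $m$ to get a finite group, however, many more
pairs appear, because any two elements of depth at least $m/2$ now
commute.

The commutator of such a pair can still be seen between levels $m$ and
$2m$.  If the division algebra has index $2m-1$ then the trace puts
these levels in duality with the levels below $m$.  This allows us to
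write down a three-cocycle on the truncated group, a relative of the
Cartan cocycle $\Tr(x[y,z])$ of a Lie algebra, which detects the hidden
commutator.  Twisting by it removes all of the unwanted pairs.

\subsection*{What is where}
Section~1 is about the ring of skew power series.  Its main result is
that two series which commute to a given precision can be conjugated so
that, to half that precision, all of their components commute.

Section~2 introduces the groups and the cocycles, evaluates the cocycles
on the three-torus, and determines exactly which commuting pairs
contribute to the rank.  This is Theorem~\ref{Thm:Toral}.

Section~3 counts these pairs and deduces the results stated above.  It
ends by showing that no other truncation or cocycle would take these
groups beyond the quadratic scale.

\section{Skew power series and their centralizers}

This section contains the algebra that will be needed.  The ring and its
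trace are set up in Section~\ref{Sec:Ring}, the ring is split along the
centralizers of monomials in Section~\ref{Sec:Centralizers}, and the
splitting is applied to almost commuting pairs in
Section~\ref{Sec:Almost}.  Descending through the centralizers of
leading terms is a standard device for tamely ramified division
algebras, see Corwin and Howe \cite{CorwinHowe}; everything used here
will be proved.

\subsection{The ring, the trace and the derivation}\label{Sec:Ring}
Throughout the paper $p$ is a prime, $f\ge3$ is an odd integer not
divisible by $p$, and
\[
  m:=(f+1)/2,\qquad q:=p^f,\qquad K:=\F_q .
\]
Write $\sigma$ for the automorphism $a\mapsto a^p$ of $K$.  Let $\cO$ be
the ring of power series $\sum_{i\ge0}a_i\pi^i$ over $K$ in a variable
$\pi$ satisfying $\pi a=\sigma(a)\pi$.  It has no zero divisors, the
element $\pi^f$ is central, and a series is a unit exactly when it lies
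outside the ideal $J:=\pi\cO$.

The elements of $\cO_i:=K\pi^i$ are the \emph{monomials} of degree $i$,
and $X_i\in\cO_i$ denotes the \emph{component} of degree $i$ of a series
$X$.  A subspace $V$ of $\cO$ is \emph{graded} if it is the product of
the spaces $V_i:=V\cap\cO_i$.  Square brackets always mean the ring
commutator $[X,Y]=XY-YX$.

Define $\lambda\colon\cO\to\F_p$ and $\partial\colon\cO\to\cO$ by
\[
  \lambda\Bigl(\sum a_i\pi^i\Bigr):=\Tr_{K/\F_p}(a_f),\qquad
  \partial\Bigl(\sum a_i\pi^i\Bigr):=\sum i\,a_i\pi^i .
\]
Then $\partial$ is a derivation with $\partial\cO\subseteq J$ and
$\partial J^i\subseteq J^i$, and $\lambda$ vanishes on $J^{f+1}=J^{2m}$.
Since $\lambda(a\pi^i\,b\pi^{f-i})=\Tr(a\sigma^i(b))$ and $\sigma^f=1$,
we have $\lambda(XY)=\lambda(YX)$, and $\lambda$ gives a perfect pairing
of $\cO_i$ with $\cO_{f-i}$ for $0\le i\le f$.  The trace property will
mostly be used in the form
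\begin{equation}\label{Eq:Trace}
  \lambda(X[Y,Z])=\lambda([X,Y]Z)=\lambda([Z,X]Y).
\end{equation}

\subsection{Centralizers of monomials}\label{Sec:Centralizers}

\subsubsection{One monomial at a time}
For a finite set $S$ of pairwise commuting non-zero monomials, let
$C(S)$ be its centralizer in $\cO$.  This is a graded subring, and
$C(S)_{j+f}=\pi^fC(S)_j$ for all $j\ge0$.

\begin{lemma}\label{Lemma:Split}
Let $\mu\in C(S)$ be a non-zero monomial of degree $i$, and put
$C':=C(S\cup\{\mu\})$.  Then $C(S)=C'\oplus P$, where $P$ is a graded
$C'$--bimodule with $\lambda(P)=0$, and $v\mapsto[\mu,v]$ is a bijection
$P_j\to P_{i+j}$ for every $j\ge0$.
\end{lemma}

\begin{proof}
If $\mu=a\pi^i$ then the rule $\mu v=\theta_\mu(v)\mu$ defines a
degree-preserving automorphism of $\cO$, namely
\[
  \theta_\mu(b\pi^j)=a\,\sigma^i(b)\,\sigma^j(a)^{-1}\pi^j .
\]
Its fixed ring is the centralizer of $\mu$, and taking $j=f$ shows that
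it preserves $\lambda$.  As $\mu^f\in K^\times\pi^{if}$, the element
$\mu^{f(q-1)}$ is central, so the order of $\theta_\mu$ is prime to $p$.

Commuting monomials give commuting automorphisms, so $\theta_\mu$
preserves $C(S)$.  Put $P:=(\theta_\mu-1)C(S)$.  Then $P$ is a graded
$C'$--bimodule killed by $\lambda$.  Because the order of $\theta_\mu$
is prime to $p$, we have $C(S)=C'\oplus P$, and $\theta_\mu-1$ is
bijective on each $P_j$.  Right multiplication by $\mu$ is a bijection
$\cO_j\to\cO_{i+j}$ which commutes with $\theta_\nu$ for all
$\nu\in S\cup\{\mu\}$, so it maps $P_j$ onto $P_{i+j}$.  The last claim
now follows from $[\mu,v]=(\theta_\mu(v)-v)\mu$.
\end{proof}

\subsubsection{The decomposition attached to a pair}
Suppose that $X,Y\in\cO$ and that their components of degree at most $e$
commute pairwise.  List the non-zero ones as $\mu_1,\dots,\mu_s$, with
degrees $i_1\le\dots\le i_s$.  Applying Lemma~\ref{Lemma:Split} to each
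of them in turn gives a graded decomposition
\begin{equation}\label{Eq:Flag}
  \cO=C\oplus P^1\oplus\dots\oplus P^s,
  \qquad C:=C(\{\mu_1,\dots,\mu_s\}),
\end{equation}
with the following properties.
\begin{itemize}
\item[(a)] Each $P^k$ is a $C$--bimodule on which $\lambda$ vanishes.
\item[(b)] The elements of $P^k$ commute with all components of $X$ and
$Y$ of degree less than $i_k$.
\item[(c)] The map $[\mu_k,-]\colon P^k_j\to P^k_{i_k+j}$ is a bijection.
\end{itemize}
For (b), note that $P^k$ lies in the centralizer of
$\mu_1,\dots,\mu_{k-1}$.  Combining (b) and (c) gives one more property.
\begin{itemize}
\item[(d)] If $\mu_k$ is a component of $X$, and $v\in P^k$ has lowest
non-zero component $v_j$, then $[X,v]$ has lowest non-zero component
$[\mu_k,v_j]$, of degree $i_k+j$.  The same holds with $Y$ in place
of $X$.
\end{itemize}

\subsection{Almost commuting pairs}\label{Sec:Almost}

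\begin{prop}\label{Prop:Almost}
Suppose that $X,Y\in C(S)$ and $[X,Y]\in J^h$.  Then there is an element
$g\in C(S)\cap(1+J)$ such that the components of $gXg^{-1}$ and
$gYg^{-1}$ of degree less than $h/2$ all commute with one another.
\end{prop}

\begin{proof}
Write $C=C(S)$ and use induction on the order of $C/(C\cap J^f)$.  If
all components of $X$ and $Y$ of degree less than $h/2$ are central in
$C$ then we can take $g=1$.  Otherwise let $\mu$ be a non-central
component of least degree $i<h/2$.  By symmetry we may suppose that
$\mu=X_i$.  Write $C=C'\oplus P$ as in Lemma~\ref{Lemma:Split}.  Then
$C'\ne C$, and by periodicity these rings differ in some degree below
$f$, so the proposition holds for $C'$.

The first step is to move $X$ into $C'$.  Its components of degree at
most $i$ are already there.  Suppose that the part of $X$ in $P$ has
lowest component $\xi$, of degree $j>i$.  Choose $u\in P_{j-i}$ with
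$[\mu,u]=\xi$.  Since $u$ commutes with the components of $X$ of degree
less than $i$,
\[
  (1+u)X(1+u)^{-1}=X+[u,X](1+u)^{-1}\equiv X-\xi\pmod{J^{j+1}} .
\]
Repeat this for increasing $j$.  The product of the conjugating elements
converges in $C\cap(1+J)$, and after conjugating both $X$ and $Y$ by it
we have $X\in C'$, with the components of $X$ of degree at most $i$
unchanged.

Now write $Y=Y'+Y''$ with $Y'\in C'$ and $Y''\in P$.  Then $[X,Y']\in C'$
and $[X,Y'']\in P$, so both lie in $J^h$.  If $Y''$ has lowest non-zero
component of degree $j$ then $[X,Y'']$ has the non-zero component
$[\mu,Y''_j]$ in degree $i+j$.  Hence $Y''\in J^{h-i}$.  As $h-i>h/2$,
the element $g$ which the inductive hypothesis provides for $X$ and $Y'$
also works for $X$ and $Y$.
\end{proof}

\section{The cocycle and its regular pairs}

We now turn to the twisted doubles.  After recalling how the rank is
computed from commuting pairs, we define the group and the cocycle, find
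the phase attached to a commuting triple, and use it to decide which
pairs contribute.

\subsection*{The rank of a twisted double}
Let $G$ be a finite group and $\omega$ a normalized three-cocycle on it.
For pairwise commuting $x,y,z\in G$, the value of $\omega$ on the
corresponding three-torus is
\[
  \Omega(x,y,z):=
  \frac{\omega(x,y,z)\,\omega(y,z,x)\,\omega(z,x,y)}
       {\omega(x,z,y)\,\omega(y,x,z)\,\omega(z,y,x)} .
\]
Willerton \cite[Section~3.4]{Willerton} shows that the irreducible
characters of $D^\omega(G)$ form a basis for the flat sections of a line
bundle, the double transgression of $\omega$, over the groupoid of
commuting pairs under simultaneous conjugation.  Up to the choice of
orientation, the holonomy of this bundle at $(x,y)$ is the homomorphism
\[
  \Omega(x,y,-)\colon C_G(x,y)\to U(1)
\]
on the centralizer of the pair.  Call the pair \emph{regular} if this
homomorphism is trivial, a condition which is invariant under
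conjugation.  A component of the groupoid carries a line of flat
sections if its holonomy is trivial, and only the zero section
otherwise.  Thus
\begin{equation}\label{Eq:Rank}
  r(G,\omega)=\#\{\text{conjugacy classes of regular commuting pairs}\}.
\end{equation}

\subsection{The group and the cocycle}
Fix a subgroup $T\le K^\times$ and define
\[
  U:=\{X\in\cO: X_0\in T\},\qquad G=G(p,f,T):=U/(1+J^m).
\]
The order of $G$ is $|T|\,q^{m-1}=|T|\,p^{f(f-1)/2}$.  A \emph{lift} of an
element of $G$ means a preimage in $U$; the lifts of a given element
form an additive coset of $J^m$.

Conjugation makes $\cO/J^m$ and $J^m/J^{2m}$ into $G$--modules, and
$(u,v)\mapsto\lambda(uv)$ is a well-defined $G$--invariant pairing
between them.  Choose a lift $\tilde g$ of each $g\in G$, with
$\tilde1=1$, and put
\[
  \alpha(g):=(\partial\tilde g)\,\tilde g^{-1}\in\cO/J^m,\qquad
  \beta(g,h):=\tilde g\,\tilde h\,(\widetilde{gh})^{-1}-1\in J^m/J^{2m}.
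\]
The Leibniz rule says that $\alpha$ is a one-cocycle.  The function
$\beta$ is the two-cocycle of the extension $U/(1+J^{2m})\to G$, whose
kernel is identified with $J^m/J^{2m}$ by $1+v\mapsto v$.  Their cup
product is therefore a normalized three-cocycle.  Writing $\psi$ for a
non-trivial character $\F_p\to U(1)$, it is
\begin{equation}\label{Eq:Cocycle}
  \omega(g,h,k)
  :=\psi\lambda\bigl(\alpha(g)\,\tilde g\beta(h,k)\tilde g^{-1}\bigr)
  =\psi\lambda\bigl(\tilde g^{-1}(\partial\tilde g)\,\beta(h,k)\bigr).
\end{equation}
Cocycles obtained by pairing with the class of an abelian extension are
familiar from the Morita theory of pointed fusion categories
\cite{Naidu}.  The useful feature here is that the dual of the kernel is
reached from $G$ itself, by the logarithmic derivative, so there is no
need to enlarge the group.

\subsection{The phase of a commuting triple}

\subsubsection{A general formula}
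In what follows $\partial$ applies only to the letter or bracket
immediately after it.

\begin{lemma}\label{Lemma:Torus}
Let $x,y,z\in G$ commute pairwise, let $X,Y,Z$ be any lifts of them, and
put $W:=(XYZ)^{-1}$.  Then
\[
  \Omega(x,y,z)=\psi\lambda\Bigl(W\bigl(\partial X\,[Y,Z]
     +\partial Y\,[Z,X]+\partial Z\,[X,Y]\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
The three commutators lie in $J^m$, so the other factors only matter
modulo $J^m$, where $X$, $Y$ and $Z$ commute.  In particular the right
hand side is cyclically symmetric.

For the lifts $\tilde x,\tilde y,\tilde z$ we have
$\beta(y,z)-\beta(z,y)=[Y,Z](YZ)^{-1}$ in $J^m/J^{2m}$.  Hence
$\omega(x,y,z)/\omega(x,z,y)=\psi\lambda(W\,\partial X\,[Y,Z])$, and
multiplying over cyclic permutations gives the formula for these lifts.

It remains to check that nothing changes when $v\in J^m$ is added to
$X$.  By \eqref{Eq:Trace} the argument of $\psi$ changes by
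\begin{align*}
  \lambda\bigl(W\,\partial Y\,[Z,v]+W\,\partial Z\,[v,Y]\bigr)
  &=\lambda\bigl(([W\partial Y,Z]+[Y,W\partial Z])\,v\bigr)\\
  &=\lambda\bigl(W\,\partial[Y,Z]\,v\bigr),
\end{align*}
where the second step uses that $W$ commutes with $Y$ and $Z$ modulo
$J^m$.  This is zero, as $\partial[Y,Z]$ and $v$ both lie in $J^m$.
\end{proof}

\subsubsection{Reading off a commutator}
For a suitable third element, the phase picks out the leading term of
the commutator of the first two.

\begin{lemma}\label{Lemma:Test}
Suppose that $1\le n<m$ and put $h:=f-n$, so that $m\le h<f$.  Let
$X,Y$ be lifts of $x,y\in G$ with $[X,Y]\in J^h$, and let $H$ be the
component of $[X,Y]$ of degree $h$.  Suppose that $w\in\cO_n$ commutes
with all components of $X$ and $Y$ of degree less than $m-n$.  Then the
image $z$ of $1+w$ lies in $C_G(x,y)$, and
\[
  \Omega(x,y,z)=\psi\Bigl(f\,\lambda\bigl(w(X_0Y_0)^{-1}H\bigr)\Bigr).
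\]
\end{lemma}

\begin{proof}
The hypothesis on $w$ gives $[X,w],[Y,w]\in J^m$, so $z\in C_G(x,y)$.
Put $V:=(XY)^{-1}$ and write $(1+w)^{-1}=1+u$, so that $u\in J^n$
commutes with $w$.  By Lemma~\ref{Lemma:Torus}, $\Omega(x,y,z)$ is
$\psi(\lambda(E)+\lambda(uE))$, where
\[
  E:=V\,\partial X\,[Y,w]+V\,\partial Y\,[w,X]+V\,\partial w\,[X,Y].
\]

First consider $\lambda(E)$.  By \eqref{Eq:Trace} its first two terms add
up to
\[
  \lambda\bigl(([V\partial X,Y]+[X,V\partial Y])\,w\bigr)
  =\lambda\bigl((V\,\partial[X,Y]+[V,Y]\,\partial X+[X,V]\,\partial Y)\,w\bigr).
\]
Here $[V,Y]$ and $[X,V]$ lie in $J^h$, while $\partial X$ and
$\partial Y$ lie in $J$.  The terms containing them therefore lie in
$J^{h+1+n}=J^{2m}$ and contribute nothing.  Since $w$ commutes with
$V_0=(X_0Y_0)^{-1}$, we are left with
\[
  \lambda(E)=h\,\lambda(V_0Hw)+n\,\lambda(V_0wH)=f\,\lambda(wV_0H).
\]

Now we show that $\lambda(uE)=0$.  The third term of $uE$ lies in
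$J^{2n+h}\subseteq J^{2m}$.  For the first term, discard the components
of $X$ and $Y$ of degree at least $m-n$ in the expression $V\partial X$.
This gives $V\partial X=c+c'$, where $c$ commutes with $w$ and
$c'\in J^{m-n}$.  Then
\[
  \lambda(uc\,[Y,w])=\lambda([w,uc]\,Y)=0
  \qquad\text{and}\qquad
  uc'\,[Y,w]\in J^{n+(m-n)+m}=J^{2m}.
\]
The second term is treated in the same way.
\end{proof}

\subsection{Identifying the regular pairs}
An element of $G$ has well-defined components in degrees
$0,\dots,m-1$.  Call a pair $(x,y)$ in $G$ \emph{toral} if these $2m$
monomials all commute with one another in $\cO$.

\begin{thm}\label{Thm:Toral}
A commuting pair in $G(p,f,T)$ is regular for the cocycle
\eqref{Eq:Cocycle} if and only if it is conjugate to a toral pair.  Thus
$r(G,\omega)$ is the number of conjugacy classes of pairs which contain
a toral pair.
\end{thm}

\begin{proof}
Suppose that $(x,y)$ is regular.  Among all lifts $X,Y$ of all
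conjugates of this pair, choose those for which $[X,Y]\in J^h$ with
$h\le f$ as large as possible.  Certainly $h\ge m$.  By
Proposition~\ref{Prop:Almost}, with $S$ empty, we may assume that the
components of $X$ and $Y$ of degree less than $h/2$ commute pairwise.
If $h=f$ this says that the pair is toral.

Assume instead that $h<f$.  Put $n:=f-h$, so that $1\le n<m$, and put
$e:=h-m=m-n-1$.  Then $0\le e<h/2$, so we have the decomposition
\eqref{Eq:Flag} for the components of degree at most $e$.  Write the
component of $[X,Y]$ of degree $h$ accordingly as
$H=H'+H^1+\dots+H^s$.

Lemma~\ref{Lemma:Test} applies to every $w\in C_n$.  Since $f$ is
invertible in $\F_p$ and $X_0Y_0$ is a unit of $C$ of degree zero,
regularity gives $\lambda(C_nH)=0$.  By (a) it follows that
$\lambda(C_nH')=0$, and also that $\lambda(P^k_nH')=0$ for each $k$.  So
$H'$ is orthogonal to all of $\cO_n$, which means that $H'=0$.

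By (c) we can write $H^k=[\mu_k,v_k]$, where $v_k\in P^k$ is a monomial
of degree $h-i_k\ge m$.  For each $k$, subtract $v_k$ from $Y$ if
$\mu_k$ was listed as a component of $X$, and add $v_k$ to $X$ if it was
listed as a component of $Y$.  The results are lifts of the same pair.
By (d), the term linear in $v_k$ changes the commutator by $-H^k$ modulo
$J^{h+1}$, and the quadratic terms lie in $J^{2m}$.  The new commutator
thus lies in $J^{h+1}$, contradicting the choice of $h$.

Conversely, suppose that $(x,y)$ is toral.  Take the lifts $X,Y$ with no
components of degree at least $m$, and form \eqref{Eq:Flag} with
$e=m-1$.  Then $X$ and $Y$ are central elements of $C$, and in particular
$[X,Y]=0$.  Let $N$ be the kernel of $\Omega(x,y,-)$.  If
$N\ne C_G(x,y)$, choose $z\in C_G(x,y)\setminus N$ and a lift $Z$ with
$Z-1\in J^n$, where $0\le n<m$ is as large as possible.  Decompose
$Z=Z'+Z^1+\dots+Z^s$.

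By (a), each of $[X,Z^k]$ and $[Y,Z^k]$ lies in $J^m$, so (d) gives
$Z^k\in J^{m-i_k}\subseteq J$.  In particular $Z'\in U$.  As $Z'$ commutes
with $X$ and $Y$, its image lies in $N$ by Lemma~\ref{Lemma:Torus}.  If
the component $w_k:=Z^k_n$ is non-zero then $n\ge1$ and $m-n\le i_k$, so
(b) and Lemma~\ref{Lemma:Test}, with $H=0$, show that the image of
$1+w_k$ lies in $N$ as well.  But
\[
  Z\equiv Z'(1+w_1)\cdots(1+w_s)\pmod{J^{n+1}},
\]
and dividing $Z$ by the right hand side contradicts the choice of $n$.
So the pair is regular.  The final statement follows from
\eqref{Eq:Rank}.
\end{proof}

The smallest case is $p=2$, $f=3$ and $T=1$.  Here $G$ is the additive
group of $\F_8$ and $\omega(a,b,c)=(-1)^{\Tr(ab^2c^4)}$.  The monomials
$a\pi$ and $b\pi$ commute exactly when $a$ and $b$ are linearly dependent
over $\F_2$, so there are $1+7\times3=22$ toral pairs.  This is the
familiar rank of a non-commutative twisted double of
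$\Z_2\times\Z_2\times\Z_2$, compare \cite[Section~3.4]{Willerton}.

\section{Large doubles of small rank}

It remains to count.  Section~\ref{Sec:Count} bounds the rank by covering
the toral pairs with a small number of abelian subgroups.  Taking $T$
trivial then gives the result for $p$--groups, and a more careful choice
of $T$ gives the constant announced in the introduction.

\subsection{Counting toral pairs}\label{Sec:Count}
For a divisor $d$ of $f$, let $K_d$ be the subfield of $K$ with $p^d$
elements and put $T_d:=T\cap K_d$.

\begin{prop}\label{Prop:Count}
For $G=G(p,f,T)$ and the cocycle \eqref{Eq:Cocycle},
\[
  |T|^2\;\le\;r(G,\omega)\;\le\;
  |T|^2+p^{f-1}\,\frac{q-1}{|T|}\sum_{d\mid f,\ d<f}|T_d|^3 .
\]
\end{prop}

\begin{proof}
Pairs of elements of $T$ are toral, and no two of them are conjugate
because taking the constant term is a homomorphism $G\to T$.  This gives
the lower bound.

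The expressions $a\pi^i$ with $a\in K^\times$ and $i\in\Z$ form a group.
Given a toral pair $(x,y)$, its non-zero components together with $\pi^f$
generate an abelian subgroup of this group.  The degrees of the elements
of that subgroup form $d\Z$ for some $d\mid f$; let $\nu$ be an element of
it of degree $d$.  Every non-zero component of $x$ or $y$ is then of the
form $c\nu^k$, where $c\in K$ commutes with $\nu$, that is, $c\in K_d$.
So $x$ and $y$ both lie in
\[
  A_\nu:=\Bigl\{\,\sum_{0\le kd<m}c_k\nu^k\;:\;c_0\in T_d,\ c_k\in K_d\Bigr\}
  \subseteq G .
\]

If $d=f$ then $A_\nu=T$, which accounts for $|T|^2$ pairs.  In general
$|A_\nu|\le|T_d|\,p^{m-1}$, so $A_\nu$ contains at most $|T_d|^2p^{f-1}$
pairs.  Conjugation by $t\in T$ takes $A_\nu$ to $A_{t\nu t^{-1}}$.  The
group $T$ acts on the $q-1$ non-zero monomials of degree $d$ with every
stabilizer equal to $T_d$, so there are $(q-1)|T_d|/|T|$ orbits.  Summing
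over $d$ and applying Theorem~\ref{Thm:Toral} gives the upper bound.
\end{proof}

\subsection{Groups of prime power order}

\begin{thm}\label{Thm:PGroups}
For every prime $p$ and every odd $f\ge3$ not divisible by $p$ there are
a $p$--group $G$ and a cocycle $\omega\in Z^3(G,U(1))$ with
\[
  |G|^2=p^{f(f-1)}\qquad\text{and}\qquad r(G,\omega)\le f\,p^{2f-1}.
\]
In particular, the dimension of a unitary modular category of
$p$--power dimension is not bounded by any polynomial in its rank.
\end{thm}

\begin{proof}
Take $T=1$ in Proposition~\ref{Prop:Count}.  The upper bound is at most
$1+(f-1)p^{f-1}(q-1)$.
\end{proof}

The twisting is essential here.  The image $A$ of
$1+J^{\lceil m/2\rceil}$ in $G$ is an abelian normal subgroup of order at
least $|G|^{1/2}$.  The pairs of elements of $A$ fall into at least
$|A|^2/[G:A]\ge|A|$ conjugacy classes, so the untwisted double of the
same group has rank at least $|G|^{1/2}$.

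\subsection{The envelope}
Enlarging $T$ increases the first term in the upper bound of
Proposition~\ref{Prop:Count} and decreases the term with $d=1$.  The two
balance when $|T|$ is about $q^{2/3}$, and there is a subgroup of that
size when $3$ divides $f$.

\begin{thm}\label{Thm:Envelope}
For every prime $\ell\ge5$ there are a solvable group $G$ and a cocycle
$\omega\in Z^3(G,U(1))$ with
\[
  |G|^2\ge2^{9\ell^2}\qquad\text{and}\qquad
  16^\ell\le r(G,\omega)\le175\cdot16^\ell .
\]
Consequently
\[
  \liminf_{R\to\infty}\frac{F_\DW(R)}{(\log_2R)^2}\ge\frac{9\log2}{16}
  \qquad\text{and}\qquad
  \liminf_{R\to\infty}\frac{F(R)}{F_\WZW(R)}>1.8 .
\]
\end{thm}

\begin{proof}
Take $p=2$ and $f=3\ell$, and let $T$ be the subgroup of $K^\times$ of
index $2^\ell-1$, so that $|T|=4^\ell+2^\ell+1$.  The group $G$ is an
extension of the cyclic group $T$ by a normal $2$--subgroup, and
\[
  |G|^2=|T|^2\,2^{3\ell(3\ell-1)}\ge2^{9\ell^2+\ell}.
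\]
The proper divisors of $f$ are $1$, $3$ and $\ell$.  We have $|T_1|=1$
and $|T_3|\le7$, while
$|T_\ell|=\gcd(4^\ell+2^\ell+1,\,2^\ell-1)=\gcd(3,\,2^\ell-1)=1$ because
$\ell$ is odd.  Proposition~\ref{Prop:Count} now gives
\[
  16^\ell\le r(G,\omega)\le2\cdot16^\ell+345\cdot2^{3\ell-1}\cdot2^\ell
  \le175\cdot16^\ell .
\]

Given a large $R$, let $\ell$ be the largest prime with
$175\cdot16^\ell\le R$.  By the prime number theorem
$\ell\sim\frac14\log_2R$, and $F_\DW(R)\ge9\ell^2\log2$.  This proves the
first limit inequality.  The second follows from it, from
$F\ge F_\DW$ and from \eqref{Eq:WZW}.
\end{proof}

\subsection{Other truncations and other cocycles}
One might try to break the envelope conjecture by truncating further down,
or by twisting differently.  For these groups that cannot succeed.

\begin{prop}
Let $G=U/(1+J^k)$ for any $k\ge2$, let $\omega$ be any normalized
three-cocycle on $G$, and put $r=r(G,\omega)$.  Then
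$\log|G|\le2(2+\log_2r)\log r$.
\end{prop}

\begin{proof}
Every pair $(x,1)$ is regular, so $r$ is at least the number of conjugacy
classes of $G$.  The quotient $U/(1+J^2)\cong K\rtimes T$ has at least
$\max(|T|,q/|T|)$ classes, so $q\le r^2$.

Next, the $p^{k-2}$ elements $1+\pi+c_2\pi^2+\dots+c_{k-1}\pi^{k-1}$ with
$c_i\in\F_p$ are pairwise non-conjugate.  Indeed, suppose that $X$ and
$X'$ are two of them and that $gX\equiv X'g$ modulo $J^k$ for some
$g\in U$.  Comparing components of degree one shows that $g_0\in\F_p$.
Lemma~\ref{Lemma:Split} with $\mu=\pi$ gives
$\cO=\F_p[[\pi]]\oplus P$, and the part $g'$ of $g$ in the first summand
has constant term $g_0$, so it is a unit.  Projecting the congruence to
that summand gives $g'X\equiv X'g'$, and so $X=X'$.

Hence $k\le2+\log_2r$, and the result follows from $|G|\le q^k$.
\end{proof}

\end{document}
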